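\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\T{{\mathcal T}}
\def\Z{{\mathcal Z}}
\def\loc{{\rm loc}}
\def\ddc{{\rm dd}^{\rm c}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Buff's theorem on pluripolar dynamical currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a continuous family of dominant rational maps $f_t:\P^k\to\P^k$ of degree $d$ whose algebraically unstable parameters form a countable dense set. We give a short proof of a theorem of Buff: for a Baire generic parameter,
\begin{itemize}
\item exactly one positive closed $(1,1)$-current $T$ of mass $1$ satisfies $f_t^*T=d\cdot T$, and
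\item this current is carried by a pluripolar set.
\end{itemize}
The proof uses no Green function and dispenses with Buff's fixed point hypothesis. It also shows that the pluripolar set can be chosen independently of $t$, and that $T$ attracts every current of mass $1$.
\end{abstract}

\maketitle

Throughout, $k\geq2$ and $d\geq 2$ are integers, $\pi:\C^{k+1}-\{0\}\to\P^k$ is the usual projection, and the Fubini--Study form $\omega$ is normalized by $\pi^*\omega=\ddc\log\|z\|$ and $\int\omega^k=1$. For a positive closed $(1,1)$-current $S$ on $\P^k$ and a Borel set $X$, write
\[\|S\|_X=\int_X S\wedge\omega^{k-1}\quad\text{and}\quad \|S\|=\|S\|_{\P^k}.\]
Let $\T_1$ be the space of such currents with $\|S\|=1$, in the weak topology.

A function $g$ on $\P^k$ is \emph{$\omega$-psh} if $g\circ\pi+\log\|z\|$ extends to a plurisubharmonic (psh) function on $\C^{k+1}$ that is not identically $-\infty$. A \emph{pluripolar set} is a set $\{g=-\infty\}$ with $g$ such a function. A current $S\in\T_1$ is \emph{pluripolar} if $\|S\|_X=1$ for some pluripolar set $X$.

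A \emph{lift} of a rational map $f:\P^k\to\P^k$ of degree $d$ is a homogeneous polynomial map $F:\C^{k+1}\to\C^{k+1}$ of degree $d$ with $\pi\circ F=f\circ\pi$. As in \cite{b}, all rational maps are assumed \emph{dominant}, meaning that $\det DF\not\equiv0$. The map $f$ is \emph{algebraically stable} if $\deg f^{\circ n}=d^n$ for every $n$. Our aim is to prove the following statement.

\begin{theorem}
Let $(f_t:\P^k\to\P^k)_{t\in[0,1]}$ be rational maps of degree $d$ such that
\begin{itemize}
\item there are lifts $F_t$ depending continuously on $t$ for locally uniform convergence, and
\item the set $\Z$ of parameters $t$ for which $f_t$ is not algebraically stable is countable and dense in $[0,1]$.
\end{itemize}
Then there are a pluripolar set $X\subset\P^k$ and a dense $G_\delta$ subset $A$ of $[0,1]$, disjoint from $\Z$, such that for every $t\in A$:
\begin{enumerate}
\item there is exactly one current $T_t\in\T_1$ with $f_t^*T_t=d\cdot T_t$;
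\item $\|T_t\|_X=1$, so that $T_t$ is pluripolar;
\item $d^{-n}(f_t^*)^nS\to T_t$ as $n\to\infty$, uniformly in $S\in\T_1$.
\end{enumerate}
\end{theorem}

Buff \cite{b} proved (1) and the pluripolarity of $T_t$, assuming in addition that $F_t$ has a nonzero fixed point depending continuously on $t$. The statement above therefore contains his theorem.

Families satisfying the hypotheses were found by Favre \cite{f} and by Diller and Guedj \cite{dg}. The latter consists of the birational maps of $\P^2$ with lifts
\[F_t(x,y,z)=\bigl(bcx(-cx+acy+z),\ acy(x-ay+abz),\ abz(bcx+y-bz)\bigr),\]
where $a=i$, $b=-2e^{i\pi(t+1/4)}$ and $c=\frac12e^{i\pi(t+1/4)}$. It is checked in \cite{b} that $f_t$ is algebraically stable for irrational $t$ and unstable for $t=(2p+1)/(2q)$. With this family, Buff answered a question of Diller, Dujardin and Guedj \cite{ddg} on the existence of maps of small topological degree and infinite dynamical energy.

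The proof in \cite{b} constructs the Green function of each $f_t$. Uniqueness comes from a comparison lemma for Riesz measures carried by polar sets. Together with the fixed point, that lemma also gives the continuity of the Green current at the parameters of $\Z$. Pluripolarity is then obtained by following the sublevel sets of the Green function as $t$ varies.

None of these steps is needed here. We look instead at the compact set of \emph{all} normalized pull-backs $d^{-n}(f_t^*)^nS$. For $t\in\Z$, these currents share a common divisor that holds almost all of their mass. So the set is small, and its elements are almost carried by one pluripolar set chosen in advance. Both properties persist for nearby $t$, and Baire's theorem yields existence, uniqueness and pluripolarity at once.

The idea of applying Baire's theorem to neighbourhoods of the unstable parameters is taken from \cite{b}. Lemma \ref{unstable} is the factorization by which Sibony \cite{s} describes the Green current of an unstable map (see also \cite[\S2]{b}), applied to an arbitrary current in place of $\omega$. Lemma \ref{continuity} is classical for a fixed map \cite{s}, and Lemma \ref{polar} is a standard construction. Upper semicontinuity of the diameter of a set of currents was used by Sibony, Soldatenkov and Verbitsky \cite[\S3.3]{ssv} in their study of rigid cohomology classes, and Nerri\`ere \cite[\S6.5]{n} uses a diameter argument for random birational maps. The three lemmas are proved below.

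\section{Normalized pull-backs}

We use the following basic facts about potentials (see the appendix of \cite{s}, or \cite[Chapter 8]{gz}). The space $\T_1$ is compact and metrizable. For each $S\in\T_1$ there is a psh function $u_S$ on $\C^{k+1}$ with
\[u_S(\lambda z)=u_S(z)+\log|\lambda|\quad\text{and}\quad \ddc u_S=\pi^*S.\]
It is unique up to an additive constant, which we fix by requiring $\max_{\|z\|=1}u_S=0$. The map $S\mapsto u_S$ is then continuous from $\T_1$ to $L^1_\loc(\C^{k+1})$. Equivalently, the $\omega$-psh function $g_S\leq 0$ defined by $g_S\circ\pi=u_S-\log\|z\|$ depends continuously on $S$ in $L^1(\P^k)$.

The pull-back is defined by $\pi^*(f_t^*S)=\ddc(u_S\circ F_t)$. We put
\[L_t=\frac1d f_t^*:\T_1\to\T_1.\]
By induction, $u_{L_t^nS}$ and $d^{-n}u_S\circ F_t^{\circ n}$ differ by a constant.

\begin{lemma}\label{continuity}
The map $(t,S)\mapsto L_tS$ is continuous on $[0,1]\times\T_1$.
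\end{lemma}

\begin{proof}
Let $t_j\to t$ and $S_j\to S$. Write $F_j=F_{t_j}$, $F=F_t$, $u_j=u_{S_j}$ and $u=u_S$.

Take a point $a$ with $\det DF(a)\neq0$. On a small ball $B$ centred at $a$, we have $\|DF(a)^{-1}DG-{\rm Id}\|\leq1/2$ for $G=F$ and for $G=F_j$ with $j$ large. These maps are thus injective on $B$, with Jacobians uniformly bounded away from $0$, and they send $B$ into a fixed closed ball $Q$. By change of variables, there is a constant $C$ such that, for all these $G$ and all $w\in L^1(Q)$,
\[\|w\circ G\|_{L^1(B)}\leq C\|w\|_{L^1(Q)}.\]
Hence, for any continuous function $v$ on $Q$,
\[\|u_j\circ F_j-u\circ F\|_{L^1(B)}\leq C\|u_j-v\|_{L^1(Q)}+\|v\circ F_j-v\circ F\|_{L^1(B)}+C\|v-u\|_{L^1(Q)}.\]
The right-hand side tends to $2C\|v-u\|_{L^1(Q)}$, which can be made arbitrarily small by the choice of $v$. So $u_j\circ F_j\to u\circ F$ in $L^1(B)$.

Since $\T_1$ is compact, it suffices to show that any limit $S'$ of a subsequence of $(L_{t_j}S_j)$ equals $L_tS$. There are constants $c_j$ with
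\[d^{-1}u_j\circ F_j=u_{L_{t_j}S_j}+c_j.\]
Along the subsequence, both functions converge in $L^1(B)$, so $c_j$ tends to a real number $c$. Thus $d^{-1}u\circ F=u_{S'}+c$ almost everywhere on each ball $B$ as above. These balls cover $\{\det DF\neq0\}$, a set of full measure. Applying $\ddc$ gives $L_tS=S'$.
\end{proof}

\section{The unstable parameters}

For $t\in\Z$ and $n\geq1$, let $H_{t,n}$ be a greatest common divisor of the coordinates of $F_t^{\circ n}$. Let $[H_{t,n}=0]$ be the current of integration on its divisor, which is zero if $H_{t,n}$ is constant. Put $\eps_n(t)=d^{-n}\deg f_t^{\circ n}$.

\begin{lemma}\label{unstable}
Let $t\in\Z$. Then $\eps_n(t)\to0$, and for all $n\geq1$ and $S\in\T_1$,
\[L_t^nS=d^{-n}[H_{t,n}=0]+R,\]
where $R$ is a positive closed current of mass $\eps_n(t)$.
\end{lemma}

\begin{proof}
Degrees are submultiplicative under composition, so $\eps_{n+m}\leq\eps_n\eps_m$. Moreover $\eps_1=1$, and $\eps_p<1$ for some $p$ because $f_t$ is unstable. Hence $\eps_n\leq\eps_p^{\lfloor n/p\rfloor}\to0$.

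Write $F_t^{\circ n}=H_{t,n}\cdot G$, where $G$ is homogeneous of degree $\deg f_t^{\circ n}$. Then
\begin{equation}\label{split}
u_S\circ F_t^{\circ n}=\log|H_{t,n}|+u_S\circ G.
\end{equation}
The function $u_S\circ G$ is psh, and it is not identically $-\infty$ since the left-hand side is not. Applying $d^{-n}\ddc$ and the Poincar\'e--Lelong formula gives the decomposition, with $R$ positive and closed. Finally, $\|R\|=1-d^{-n}\deg H_{t,n}=\eps_n(t)$.
\end{proof}

\begin{lemma}\label{polar}
There is an $\omega$-psh function $\phi\leq0$ that equals $-\infty$ on $\{H_{t,n}=0\}$ for all $t\in\Z$ and $n\geq1$.
\end{lemma}

\begin{proof}
As $\Z$ is countable, the nonconstant $H_{t,n}$ can be listed as $P_1,P_2,\dots$ The current $S_i=[P_i=0]/\deg P_i$ lies in $\T_1$, and $g_{S_i}=-\infty$ on $\{P_i=0\}$. Set
\[\phi=\sum_{i\geq1}2^{-i}g_{S_i}.\]
The partial sums are $\omega$-psh, being convex combinations of the $g_{S_i}$ and $0$. They decrease, and they are bounded in $L^1(\P^k)$ because $\T_1$ is compact. Their limit $\phi$ is therefore $\omega$-psh.
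\end{proof}

\section{Uniqueness and pluripolarity for generic parameters}

We now prove the theorem, with $X=\{\phi=-\infty\}$. For $S\in\T_1$, set
\[J(S)=\int_{\P^k}e^{\phi}\,S\wedge\omega^{k-1}.\]
Then $J(S)=0$ if and only if $\|S\|_X=1$. The function $e^\phi$ is bounded and upper semicontinuous, hence a decreasing limit of continuous functions. So $J$ is an infimum of continuous functions on $\T_1$, and is upper semicontinuous.

Choose a uniformly dense sequence $(\theta_i)_{i\geq1}$ among the continuous real $(k-1,k-1)$-forms $\theta$ with $-\omega^{k-1}\leq\theta\leq\omega^{k-1}$. Then $|\langle R,\theta_i\rangle|\leq\|R\|$ for every positive closed $(1,1)$-current $R$, and the topology of $\T_1$ is given by the distance
\[\dist(S,S')=\sum_{i\geq1}2^{-i}\bigl|\langle S-S',\theta_i\rangle\bigr|.\]
Define
\[\delta_n(t)=\max_{S,S'\in\T_1}\Bigl(\dist(L_t^nS,L_t^nS')+J(L_t^nS)\Bigr).\]
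By Lemma \ref{continuity}, the expression in parentheses is upper semicontinuous in $(t,S,S')$. Since $\T_1\times\T_1$ is compact, the maximum is attained and $\delta_n$ is upper semicontinuous on $[0,1]$.

Let $t\in\Z$, and decompose $L_t^nS$ and $L_t^nS'$ by Lemma \ref{unstable}. The divisor cancels in their difference, so their distance is at most $2\eps_n(t)$. Also, $e^\phi$ vanishes on the divisor and is at most $1$ everywhere, so $J(L_t^nS)\leq\eps_n(t)$. Therefore
\[\delta_n(t)\leq3\eps_n(t)\longrightarrow0\qquad(t\in\Z).\]
It follows that, for each $m\geq1$, the open set
\[O_m=\bigcup_{n\geq1}\{t\in[0,1]:\delta_n(t)<1/m\}\]
contains $\Z$ and is dense. Since $\Z$ is countable, Baire's theorem shows that
\[A=\Bigl(\bigcap_{m\geq1}O_m\Bigr)-\Z\]
is a dense $G_\delta$ subset of $[0,1]$.

Fix $t\in A$, so that $\inf_n\delta_n(t)=0$. The sets $K_n=L_t^n(\T_1)$ are nonempty, compact and decreasing, and $K_n$ has diameter at most $\delta_n(t)$. Their diameters thus tend to $0$, and their intersection is a single current $T_t$. This proves (3).

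For every $n$ we have $L_tT_t\in K_{n+1}\subset K_n$, so $L_tT_t=T_t$. Any fixed point of $L_t$ lies in every $K_n$, and so equals $T_t$. This proves (1).

Finally, $T_t\in K_n$ gives $J(T_t)\leq\delta_n(t)$ for every $n$. Hence $J(T_t)=0$, which is (2). \qed

\begin{remark}
The proof in \cite{b} also shows that $T_t$ is carried by the polar set of its own potential. To obtain this here, add to $J$ the functional
\[J'(S)=\int_{\P^k} e^{g_S}\,S\wedge\omega^{k-1}.\]
If $S_j\to S$ and $h>g_S$ is continuous, Hartogs' lemma gives $g_{S_j}<h$ for large $j$. Hence $\limsup J'(S_j)\leq\int e^h\,S\wedge\omega^{k-1}$, and letting $h$ decrease to $g_S$ shows that $J'$ is upper semicontinuous. For $t\in\Z$, identity \eqref{split} shows that $g_{L_t^nS}=-\infty$ on $\{H_{t,n}=0\}$, so $J'(L_t^nS)\leq\eps_n(t)$. The argument above then applies to $J+J'$, with $4\eps_n$ in place of $3\eps_n$, and gives $\|T_t\|_{\{g_{T_t}=-\infty\}}=1$ on the resulting set $A$.
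\end{remark}

\begin{thebibliography}{DDG}

\bibitem[B]{b} X.~Buff, \emph{Courants dynamiques pluripolaires}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{20} (2011), 203--214; arXiv:1003.2219.

\bibitem[DDG]{ddg} J.~Diller, R.~Dujardin and V.~Guedj, \emph{Dynamics of meromorphic mappings with small topological degree II: energy and invariant measure}, Comment. Math. Helv. \textbf{86} (2011), 277--316.

\bibitem[DG]{dg} J.~Diller and V.~Guedj, \emph{Regularity of dynamical Green's functions}, Trans. Amer. Math. Soc. \textbf{361} (2009), 4783--4805.

\bibitem[F]{f} C.~Favre, \emph{Points p\'eriodiques d'applications birationnelles de $\P^2$}, Ann. Inst. Fourier \textbf{48} (1998), 999--1023.

\bibitem[GZ]{gz} V.~Guedj and A.~Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem[N]{n} A.~Nerri\`ere, \emph{Random products of birational maps: equidistribution of preimages of curves}, arXiv:2605.19803.

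\bibitem[S]{s} N.~Sibony, \emph{Dynamique des applications rationnelles de $\P^k$}, in Dynamique et g\'eom\'etrie complexes, Panor. Synth\`eses 8, Soc. Math. France, 1999, 97--185.

\bibitem[SSV]{ssv} N.~Sibony, A.~Soldatenkov and M.~Verbitsky, \emph{Rigid currents on compact hyperk\"ahler manifolds}, arXiv:2303.11362.

\end{thebibliography}

\end{document}
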